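\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Im}{\operatorname{Im}}
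\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Conformal welding of multicritical circle maps]{Conformal welding of multicritical circle maps and the conditions of Herman and Brjuno}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A circle homeomorphism is a \emph{conformal welding} if it compares the Riemann maps of the two sides of a Jordan curve. The conjugacy between a critical circle map and a rotation is a welding when the rotation number has bounded type, by the theorem of Herman and \'Swi\c{a}tek, and when its partial quotients satisfy $\log a_n=O(\sqrt n)$, by the work of Petersen and Zakeri. We prove that it is a welding for every rotation number satisfying \emph{Herman's condition}, and that so is every conjugacy between two multicritical circle maps with such a rotation number (Theorem \ref{ThmA}). Herman's condition is necessary and sufficient for the natural quasiconformal approximations of the linearizing welding to be equicontinuous (Theorem \ref{ThmB}). We also show that the linearizing conjugacy is \emph{log-singular}, and hence welds a dense set of Jordan curves, if and only if \emph{Brjuno's condition} fails (Theorem \ref{ThmC}).
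\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Yoccoz \cite{Y1}, a multicritical circle map $f$ without periodic points is topologically conjugate to a rigid rotation. Let $f$ act on the boundary of one disk, let the rotation act on the boundary of another, and sew the two disks together along the conjugacy. The outcome is a topological sphere, with a conformal structure on each side of the seam. Can this sphere be realized as the Riemann sphere, cut along a Jordan curve?

The answer is ``yes'' when the rotation number has bounded type, and this is the first step of the Douady--Ghys construction of Siegel disks \cite{Dou}. Beyond bounded type the sewing map degenerates, and the question becomes an arithmetic one. We show here that it is governed by the two classical conditions of small divisor theory, those of Herman and of Brjuno. Before stating our results, we review the notions involved and what was known.

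\subsubsection*{Welding} We identify $\T=\mathbb R/\mathbb Z$ with $\partial\D$, and write $\D^*=\widehat{\mathbb C}\setminus\overline\D$. All circle homeomorphisms preserve orientation. Such a homeomorphism $h$ is a \emph{conformal welding} if there are conformal maps $\Phi$ and $\Psi$, from $\D^*$ and $\D$ onto the two sides of a Jordan curve, such that $\Phi=\Psi\circ h$ on $\T$. Quasisymmetric homeomorphisms are weldings \cite{LV}, but a single singular point can be enough to destroy this property \cite{Oik}.

At the opposite extreme, $h$ is \emph{log-singular} if there is a Borel set $E\subset\T$ such that $E$ and $h(\T\setminus E)$ both have zero logarithmic capacity. Bishop proved that every log-singular homeomorphism is a welding, and that the corresponding curves are dense among all Jordan curves in the Hausdorff metric \cite[Theorem 3]{Bis}.

\subsubsection*{Circle maps} A \emph{multicritical circle map} is a $C^3$ circle homeomorphism with at least one and at most finitely many critical points, near each of which it has the form $f(c)+\chi|\chi|^{d-1}$, where $d>1$ and $\chi$ is a $C^3$ local diffeomorphism vanishing at $c$. Its rotation number $\rho=[a_0,a_1,\dots]$ will always be irrational. A conjugacy from $f$ to the rotation $R_\rho$ is called a \emph{linearizer}.

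The linearizer is quasisymmetric precisely when $\rho$ has bounded type \cite{Her,Sw}. For unicritical maps, Petersen and Zakeri \cite{PZ} used a construction of Yoccoz to show that it has a David extension to the disk when $\log a_n=O(\sqrt n)$, and in that case it is a welding. Shen \cite{Shen} enlarged their class by using a more general existence theorem for degenerate Beltrami equations. This approach bounds the area on which the dilatation of an extension is large, and it does not reach all Diophantine numbers.

A conjugacy between two multicritical circle maps is quasisymmetric if it matches their critical points \cite{EdF}. On the other hand, de Faria and Guarino \cite{dFG} proved that for almost every $\rho$, almost every conjugacy between two unicritical maps fails to be quasisymmetric. To our knowledge, the range of rotation numbers for which all these homeomorphisms can be welded has not been determined, and no sharp condition has been found.

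\subsubsection*{Arithmetic} We denote by $\cB$ the set of Brjuno numbers and by $\cH\subset\cB$ the set of Herman numbers (see \S\ref{secarith}). Yoccoz proved that $\cH$ is the optimal class for the analytic linearization of analytic circle diffeomorphisms \cite{Y2}. It contains every Diophantine number, as well as many Liouville numbers.

\subsection{Statements for Herman numbers}\label{secstate}
Let $f$ be a multicritical circle map, and let $g$ be either a multicritical circle map with the same rotation number $\rho$, or $R_\rho$ itself. Every conjugacy from $f$ to $g$ can be written as
\[
h=\psi\circ\varphi^{-1},\qquad\text{where}\quad \varphi\circ R_\rho=f\circ\varphi\quad\text{and}\quad\psi\circ R_\rho=g\circ\psi .
\]
Fix a critical point of $f$. Let $\varphi_N$ be the piecewise affine homeomorphism that interpolates $\varphi$ at the preimages of the vertices of the $N$-th dynamical partition of this point. Define $\psi_N$ in the same way, with $\psi_N=\psi$ if $g$ is the rotation. The map $\psi_N\circ\varphi_N^{-1}$ is bi-Lipschitz. Hence there are conformal maps $\Phi_N,\Psi_N$ of $\D^*,\D$ onto the two sides of a quasicircle such that
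\[
\Phi_N\circ\varphi_N=\Psi_N\circ\psi_N\ \text{ on }\T,\qquad \Phi_N(z)=z+O(1)\ \text{ at }\infty,\qquad\Psi_N(0)=0 .
\]
We call them the \emph{approximate weldings} of $h$. Their equicontinuity is understood on the closed disks, in the spherical metric.

\begin{maintheorem}[Welding]\label{ThmA}
If $\rho\in\cH$, then every conjugacy $h$ between $f$ and $g$ is a conformal welding. More precisely, the approximate weldings of $h$ are equicontinuous, and each of their limits solves the welding problem for $h$.
\end{maintheorem}

No relation is assumed between the critical points of $f$ and those of $g$. Our second result says that Herman's condition is exactly what this construction requires.

\begin{maintheorem}[Optimality]\label{ThmB}
Let $f$ be a multicritical circle map. The approximate weldings of its linearizer are equicontinuous if and only if $\rho\in\cH$.
\end{maintheorem}

\subsection{Statements for non-Brjuno numbers}
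The conjugacies from $f$ to $g$ form a circle, namely $h_\alpha=\psi\circ R_\alpha\circ\varphi^{-1}$ with $\alpha\in\T$.

\begin{maintheorem}[Log-singularity]\label{ThmC}
Let $f$ and $g$ be as above.
\begin{enumerate}
\item If $\rho\in\cB$, then no conjugacy between $f$ and $g$ is log-singular.
\item If $\rho\notin\cB$, then the linearizer of $f$ is log-singular.
\item If $\rho\notin\cB$ and $g$ is multicritical, then $h_\alpha$ is log-singular for a residual set of $\alpha$ of full Lebesgue measure.
\end{enumerate}
\end{maintheorem}

Combining Theorems \ref{ThmA} and \ref{ThmC} with Bishop's theorem, we obtain the following.

\begin{coro}
The linearizer of a multicritical circle map is a conformal welding for every irrational $\rho$ outside $\cB\setminus\cH$. For $\rho\notin\cB$, it is the welding of a dense set of Jordan curves.
\end{coro}

The excluded set is meagre and has Hausdorff dimension zero. On this set our results are incomplete: the approximate weldings are not equicontinuous and Bishop's theorem does not apply, but we do not exclude a welding obtained in some other way.

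\begin{question}
Is the linearizer a conformal welding when $\rho\in\cB\setminus\cH$? Are the curves given by Theorem \ref{ThmA} conformally removable?
\end{question}

\begin{remark}
We only treat the welding of the two disks. We make no claim about the remaining step of the Douady--Ghys surgery, in which the new conformal structure is spread by the dynamics.
\end{remark}

\begin{remark}
Our proofs compose one logarithmic change of coordinates for each renormalization level. This is how both arithmetic conditions arise in Yoccoz's work \cite{Y2}. The same device underlies Cheraghi's model for irrationally indifferent attractors \cite{Che}, and the earlier conformal toy model of Buff and Ch\'eritat described there. Cheraghi's model is a Jordan curve, a hairy Jordan curve or a Cantor bouquet according to whether $\rho$ lies in $\cH$, in $\cB\setminus\cH$ or outside $\cB$; see \cite{DLL} for recent progress on quadratic polynomials. The new ingredient here is Proposition \ref{propenergy}, which ties such compositions to the real bounds through Dirichlet energy, with no loss from one level to the next. The proof of Theorem \ref{ThmC}(3) uses the mechanism of \cite{dFG}: the critical spots of one map fall deep inside the almost parabolic cascades of the other.
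\end{remark}

\subsection{Brief summary}
In \S\ref{secprelim} we describe the geometry of dynamical partitions, recall the arithmetic conditions and collect some analytic tools. In \S\ref{seclog} we construct the logarithmic maps and state Proposition \ref{propenergy}. Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmC} are proved in \S\ref{secA}, \S\ref{secB} and \S\ref{secC} respectively. Appendix \ref{app} contains the proof of Proposition \ref{propenergy}.

\section{Multicritical circle maps}\label{secprelim}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on $f$ and $g$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The distance in $\T$ is denoted by $|x-y|$.

\subsection{Partitions and spots}
Let $p_n/q_n$ be the convergents of $\rho$, with $q_0=1$ and $q_{n+1}=a_nq_n+q_{n-1}$. Put
\[
\ell_n=|q_n\rho-p_n|,\qquad\theta_n=\ell_{n+1}/\ell_n,\qquad\sigma_n=\sum_{j\ge n}\ell_j .
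\]
Then $q_{n+1}\ell_n\le1$ and $\ell_{n+2}\le\ell_n/2$, so that $\sigma_n\le4\ell_n$.

Let $c$ be the chosen critical point of $f$. The first $q_n+q_{n+1}$ points of the $R_\rho$-orbit of $\varphi^{-1}(c)$ cut $\T$ into a partition $\cP_n$, whose image under $\varphi$ is the $n$-th dynamical partition of $c$. The atoms of $\cP_n$ have length $\ell_n$ or $\ell_{n+1}$, and no two of the short ones are adjacent. For an arc $J$ we write $\|J\|=|\varphi(J)|$.

The real bounds of Herman and \'Swi\c{a}tek (see \cite[Theorem 3.1]{EdF}) say that
\begin{equation}\label{G1}
\|\Delta\|\asymp\|\Delta'\|\quad\text{for adjacent atoms }\Delta,\Delta'\in\cP_n .
\end{equation}
Each atom of $\cP_n$ contains at least two atoms of $\cP_{n+2}$. Hence there is $\lambda<1$ such that
\begin{equation}\label{G3}
\|\Delta'\|\lesssim\lambda^{k-n}\|\Delta\|\quad\text{whenever }\Delta'\in\cP_k,\ \Delta\in\cP_n,\ \Delta'\subset\Delta,\ k\ge n .
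\end{equation}
The next lemma repackages the analysis of critical spots and bridges in \cite[\S4]{EdF}.

\begin{lemma}\label{lemspots}
For each $n$ there is a set $S_n$ of vertices of $\cP_{n+1}$, containing all vertices of $\cP_n$, with the following properties.
\begin{enumerate}
\item Every arc of length $\ell_n$ contains a bounded number of points of $S_n$, and $S_n$ is a union of a bounded number of $R_\rho$-orbit segments of length at most $2q_{n+1}$.
\item If $\Delta'\in\cP_{n+1}$ is contained in $\Delta\in\cP_n$, then
\begin{equation}\label{G2}
\|\Delta'\|\asymp\frac{\|\Delta\|}{d(\Delta')^2},\qquad\text{where}\quad d(\Delta')=1+\frac{\dist(\Delta',S_n)}{\ell_{n+1}} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemspots}]
Let $I_n$ be the interval between $c$ and $f^{q_n}(c)$. It is tiled by $I_{n+2}$ and the intervals $\Delta_k=f^{q_n+kq_{n+1}}(I_{n+1})$, $0\le k<a_{n+1}$. Let $K_n$ consist of $0$, $a_{n+1}-1$ and those $k$ for which $\Delta_k$ contains a critical point of $f^{q_{n+1}}$. The intervals $f^i(I_n)$, $0\le i<q_{n+1}$, have disjoint interiors, so $K_n$ has bounded cardinality. Let $\varphi(S_n)$ consist of the vertices of the $n$-th dynamical partition and the endpoints of the intervals $f^i(\Delta_k)$ with $k\in K_n$ and $0\le i<q_{n+1}$. Then (1) holds. In proving (2) we may assume that $n$ is large.

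We use three known facts. First, $|\Delta_k|\asymp|I_n|$ for $k\in K_n$ \cite[\S3 and Lemma 4.2]{EdF}. Second, $f^{q_{n+1}}$ has negative Schwarzian derivative at its regular points in $I_n$ \cite[Lemma 4.1]{EdFG}. The third is Yoccoz's lemma \cite[Appendix B]{dFdM}: if a $C^3$ diffeomorphism with negative Schwarzian derivative maps each of the consecutive intervals $J_1,\dots,J_l$ onto the next one, and if $J_1$ and $J_l$ are comparable to their union $J$, then $|J_k|$ is comparable to $|J|/\min\{k,l+1-k\}^2$. Together with \eqref{G1}, these give
\begin{equation}\label{eqyoc}
|\Delta_k|\asymp|I_n|\,\big(1+\dist(k,K_n)\big)^{-2}.
\end{equation}

Now let $k_1<k_2$ be consecutive elements of $K_n$ with $k_2-k_1\ge4$. Put $T=\bigcup_{k_1<k<k_2}\Delta_k$ and $M=\bigcup_{k_1+1<k<k_2-1}\Delta_k$. The map $f^{q_{n+1}}$ is a diffeomorphism on $T$, and by \eqref{eqyoc} both components of $f^{q_{n+1}}(T\setminus M)$ are comparable to $I_n$. Koebe's distortion principle \cite[Chapter IV]{dMvS} shows that $f^{q_{n+1}}$ has bounded distortion on $M$, and that $f^{q_{n+1}-i}$ has bounded distortion on $f^i(M)$. Hence $f^i$ has bounded distortion on $M$ for $0\le i<q_{n+1}$.

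In particular, the first and last atoms in $f^i(M)$ are comparable. By \eqref{G1}, the intervals $f^i(\Delta_k)$ with $\dist(k,K_n)\le2$ are therefore all comparable to $f^i(I_{n+2})$. It follows that $|f^i(\Delta_k)|\asymp|f^i(I_{n+2})|(1+\dist(k,K_n))^{-2}$ for every $k$. Summing over $k$ gives $|f^i(I_{n+2})|\asymp|f^i(I_n)|$, which proves \eqref{G2} for long atoms. A short atom of $\cP_n$ is itself an atom of $\cP_{n+1}$, so \eqref{G2} is trivial for it.
\end{proof}

We call the points of $S_n$ the \emph{spots} of level $n$. If $g$ is multicritical, then $\psi$ has its own partitions and its own spots.

\subsection{The conditions of Brjuno and Herman}\label{secarith}
Put
\[
b_k=\sum_{n\ge k}\ell_n\log\frac1{\theta_n}\in(0,\infty].
\]
Then $\rho\in\cB$ means that $b_0<\infty$. Given a starting level $m_0$, define $r_{m_0}=0$ and
\[
r_{n+1}=\begin{cases}e^{r_n}&\text{if }r_n<\log(1/\theta_n),\\ \theta_n^{-1}\big(r_n-\log(1/\theta_n)+1\big)&\text{otherwise.}\end{cases}
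\]
Note that $r_{n+1}\ge r_n+1$, and that $r_{n+1}$ is an increasing function of $r_n$. We shall use the rescaled quantities $W_n=\ell_nr_n$, which satisfy
\begin{align}
W_{n+1}&=\ell_{n+1}e^{r_n}\le\ell_n&&\text{in the first case},\label{stepexp}\\
W_{n+1}&=W_n-\ell_n\log(1/\theta_n)+\ell_n\ge\ell_n&&\text{in the second case}.\label{steplin}
\end{align}
In this notation, Yoccoz's definition \cite{Y2} reads as follows.

\begin{definition}
We have $\rho\in\cH$ if for every starting level $m_0$ there is $k\ge m_0$ such that $W_k\ge b_k$.
\end{definition}

\subsection{Some tools}
For a Lipschitz function $u:\T\to\mathbb R$, let $U$ be its bounded harmonic extension to the half-cylinder $\{\Im z>0\}/\mathbb Z$. Put $D(u)=\cE(U)=\iint|\nabla U|^2$. By Douglas' formula,
\[
D(u)\asymp\iint_{\T\times\T}\frac{|u(x)-u(y)|^2}{|x-y|^2}\,dx\,dy .
\]
The Fourier expansion of $U$ shows that
\begin{equation}\label{eqe}
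e_U(y)=\int_\T|\nabla U(x+iy)|^2\,dx\quad\text{is a non-increasing function of }y .
\end{equation}

Given $N$, extend $u\circ\varphi_N^{-1}$ harmonically to $\D^*$ and $u\circ\psi_N^{-1}$ harmonically to $\D$. Transport these extensions by $\Phi_N$ and $\Psi_N$. We obtain a continuous function $\widehat u$ on $\widehat{\mathbb C}$. Since $\Phi_N$ extends to a quasiconformal map of the sphere, $\widehat u$ belongs to $W^{1,2}$, and
\begin{equation}\label{eqhat}
\iint|\nabla\widehat u|^2=D(u\circ\varphi_N^{-1})+D(u\circ\psi_N^{-1}).
\end{equation}
We also need the Loewner property of the plane \cite[Chapter 8]{Hei}.

\begin{lemma}\label{lemloewner}
There is a non-decreasing function $\Theta:(0,\infty)\to(0,\infty)$, tending to infinity at infinity, with the following property. If $v\in W^{1,2}_{\rm loc}(\mathbb C)$ is continuous, $v\ge1$ on a non-degenerate continuum $X$ and $v\le0$ on a non-degenerate continuum $Y$, then
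\[
\iint|\nabla v|^2\ge\Theta\left(\frac{\min\{\diam X,\diam Y\}}{\dist(X,Y)}\right).
\]
\end{lemma}

Finally, we check that equicontinuity is all that is needed.

\begin{lemma}\label{lemlimit}
If a subsequence of $(\Phi_N,\Psi_N)$ converges uniformly to $(\Phi,\Psi)$, then $\Phi$ and $\Psi$ are conformal maps onto the two sides of a Jordan curve, and $\Phi=\Psi\circ h$ on $\T$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemlimit}]
Since $\varphi_N\to\varphi$ and $\psi_N\to\psi$ uniformly, we have $\Phi=\Psi\circ h$ on $\T$. The normalization makes $\Phi$ univalent. So $\Psi$ is not constant, and it is univalent too. By Hurwitz's theorem, the domains $\Phi(\D^*)$ and $\Psi(\D)$ are disjoint. Both have boundary $\gamma=\Phi(\T)$.

Suppose that $\Phi(\xi)=\Phi(\xi')=p$ with $\xi\ne\xi'$ in $\T$. A crosscut of $\D^*$ from $\xi$ to $\xi'$ is mapped to a Jordan curve $\Gamma\subset\Phi(\D^*)\cup\{p\}$, and the two sides of the crosscut are mapped to different sides of $\Gamma$. Since $\Phi$ is not constant on any arc of $\T$, the set $\gamma$ meets both open sides of $\Gamma$. But $\gamma$ bounds the connected set $\Psi(\D)$, which misses $\Gamma$. This contradiction shows that $\gamma$ is a Jordan curve.
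\end{proof}

\section{The logarithmic maps}\label{seclog}

\subsection{Construction}
Let $\Sigma_n$ be the union of the spots of level $n$ of $\varphi$ and, if $g$ is multicritical, of $\psi$. We regard it as a periodic subset of $\mathbb R$. It has a bounded number of points in each interval of length $\ell_n$, and its gaps have length at most $\ell_n$. For $\Im z\ge0$ put
\[
\delta_n(z)=1+\frac{\min\{\dist(z,\Sigma_n),\ell_n\}}{\ell_{n+1}}\ \in\ \Big[1,\,1+\frac1{\theta_n}\Big].
\]
We call $\lfloor\log\delta_n(z)\rfloor$ the \emph{depth} of $z$ at level $n$.

\begin{lemma}\label{lemF}
There are a constant $C_0$ and $1$-periodic functions $F_n$, holomorphic near the closed upper half-plane, such that for $\Im z\ge0$
\[
|F_n(z)-\log\delta_n(z)|\le C_0,\qquad|F_n'(z)|\le\frac{C_0}{\ell_{n+1}\delta_n(z)} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemF}]
Write $\ell=\ell_n$ and $\ell'=\ell_{n+1}$. Using principal square roots, put
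\[
Z(z)=B\ell^{-1/2}+\sum_{s\in\Sigma_n}\Big[\big(\ell'-i(z-s)\big)^{-1/2}-\big(\ell-i(z-s)\big)^{-1/2}\Big].
\]
A term with $|z-s|\ge\ell$ is $O(\ell|z-s|^{-3/2})$, so these terms add up to $O(\ell^{-1/2})$. The remaining terms are bounded in number. In each of them, the second summand is $O(\ell^{-1/2})$, while the first has argument in $[-\pi/4,\pi/4]$ and modulus comparable to $(\ell'+|z-s|)^{-1/2}$. For a large constant $B$ it follows that
\[
\Re Z\asymp|Z|\asymp(\ell'\delta_n)^{-1/2}.
\]
Differentiating term by term gives $|Z'|\lesssim(\ell'\delta_n)^{-3/2}$. Take $F_n=-2\log(\sqrt{\ell'}\,Z)$.
\end{proof}

Let $A\ge12$, and let $\varepsilon>0$ satisfy $\varepsilon(C_0+1)\le1/2$. Both will be fixed in Lemma \ref{lemdrop}. We define
\[
G_n(z)=z+i\ell_n\big(A+\varepsilon F_n(z)\big).
\]
This map commutes with $z\mapsto z+1$, and for $\Im z\ge0$ it satisfies
\begin{align}
|G_n(z)-z|&\le\ell_n\big(A+1+\log\delta_n(z)\big)\le\ell_n\big(A+2+\log(1/\theta_n)\big),\label{Gup}\\
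\Im G_n(z)&\ge\Im z+\ell_n\big(1+\varepsilon\log\delta_n(z)\big),\label{Gdown}\\
|G_n'(z)-1|&\le\frac{C_0\,\varepsilon\,\ell_n}{\ell_{n+1}\delta_n(z)} .\label{Gder}
\end{align}

\subsection{Loss of energy}\label{secloss}
Let $U$ be the harmonic extension of a Lipschitz function. For integers $0\le j\le\log(1+1/\theta_n)$ and $s\in\Sigma_n/\mathbb Z$, put $y_j=\ell_n(A+\varepsilon j)$ and
\[
M(s,j)=\ell_n\sup\big\{|\nabla U(z)|:|z-s-iy_j|\le5\ell_n\big\},\qquad Q_n(U)=\sum_{s,j}M(s,j)^2 .
\]
By Lemma \ref{lemF},
\begin{equation}\label{eqbox}
\text{if $z$ has depth $j$ and $|z-s|\le4\ell_n$, then }\ |G_n(z)-s-iy_j|\le5\ell_n .
\end{equation}

\begin{lemma}\label{lemdrop}
If $A$ is large and $\varepsilon$ is small, then for all $n$ and $U$ we have
\[
Q_n(U)\lesssim\cE(U)-\cE(U\circ G_n).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemdrop}]
Until the last sentence, the implied constants do not depend on $A$ or $\varepsilon$. Write $\ell=\ell_n$ and $\theta=\theta_n$, and put
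\[
H=\ell\big(A+\varepsilon\log(1+1/\theta)\big),\qquad I=\int_0^He_U(y)\,dy .
\]
Since $|\nabla U|^2$ is subharmonic, $M(s,j)^2$ is bounded by a constant times the energy of $U$ in the disk of radius $6\ell$ about $s+iy_j$. For fixed $j$ these disks have bounded overlap, and they lie above height $y_j/2$. So \eqref{eqe} gives $\sum_sM(s,j)^2\lesssim\ell\,e_U(y_j/2)$. Using \eqref{eqe} again, we get
\begin{equation}\label{eqrows}
\sum_sM(s,j)^2\lesssim\frac IA\quad\text{for each }j,\qquad\text{and}\qquad Q_n(U)\lesssim\frac I\varepsilon .
\end{equation}

On $\{\Im z\ge\ell\}$ we have $\delta_n=1+1/\theta$. There $|G_n'-1|\le1/2$, so $G_n$ is injective, and $\Im G_n\ge H$. The energy of $U\circ G_n$ on this region is thus at most $\cE(U)-I$.

Every point of the strip $\{0<\Im z<\ell\}$ lies within $2\ell$ of some $s\in\Sigma_n$. For given $s$, such points of depth $j$ have area $\lesssim(\ell_{n+1}e^j)^2$. By \eqref{Gder}, \eqref{eqbox} and \eqref{eqrows}, the energy of $U\circ G_n$ on the strip is
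\[
\lesssim\sum_{s,j}M(s,j)^2\big(\theta^2e^{2j}+\varepsilon^2\big)\lesssim\Big(\frac1A+\varepsilon\Big)I .
\]
Choose $A$ and $\varepsilon$ so that this energy is at most $I/2$. Then $\cE(U)-\cE(U\circ G_n)\ge I/2$, and the lemma follows from \eqref{eqrows}.
\end{proof}

From now on $A$ and $\varepsilon$ are fixed.

\subsection{Transporting a tent}
The \emph{tent} of centre $x_0$ and radius $w<1/4$ is the continuous function $t$ on $\T$ that equals $1$ for $|x-x_0|\le w$, vanishes for $|x-x_0|\ge2w$, and is affine in between. Note that $D(t)\lesssim1$. Given a level $m$, let $U_m$ be the harmonic extension of $t$, and for $n\ge m$ put
\[
U_n=U_m\circ G_m\circ\dots\circ G_{n-1},\qquad t_n=U_n|_\T .
\]
Then $0\le t_n\le1$, and $U_n$ is the harmonic extension of $t_n$. The Poisson formula gives
\begin{equation}\label{eqpoisson}
U_m(z)\ge\tfrac34\ \text{ if }|z-x_0|\le\tfrac w{10},\qquad U_m(z)\lesssim w\Big(1+\frac1{\Im z}\Big).
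\end{equation}
It also gives $U_m(z)\lesssim w/\eta$ if $|\Re z-x_0|\ge\eta\ge4w$.

\begin{prop}\label{propenergy}
For every $L\ge1$ there is a constant $C_L$ with the following property. Suppose that $m$ is large, that $w\ge\ell_m$, and that
\[
\text{\rm(a)}\ \ w\le L\ell_m\qquad\text{or}\qquad\text{\rm(b)}\ \ 4w\le\dist(x_0,\Sigma_{m-1}).
\]
Then for every $N>m$,
\[
D(t_N\circ\varphi_N^{-1})+D(t_N\circ\psi_N^{-1})\le C_L .
\]
\end{prop}

No arithmetic condition is involved in this statement. Its proof is given in Appendix \ref{app}.

\section{Proof of Theorem \ref{ThmA}}\label{secA}

Herman's condition enters only through the following lemma.

\begin{lemma}\label{lembump}
If $\rho\in\cH$, there is a constant $C_*$ with the following property. For every $x_0\in\T$ and $\eta>0$ there is $\eta'>0$ such that, for all large $N$, some Lipschitz function $u:\T\to[0,1]$ satisfies:
\begin{enumerate}
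\item $u(x)\ge3/4$ for $|x-x_0|\le\eta'$, and $u(x)\le\eta$ for $|x-x_0|\ge\eta$;
\item $D(u\circ\varphi_N^{-1})+D(u\circ\psi_N^{-1})\le C_*$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lembump}]
Fix a constant $K\ge1$ such that $K\ge A+3+\log(210K)$. Take a large starting level $m_0$, and choose $k\ge m_0$ with $W_k\ge b_k$. Put $w_n=W_n+K\sigma_n$. Let $m$ be the smallest integer in $[m_0,k]$ such that
\begin{equation}\label{eqnear}
\dist(x_0,\Sigma_n)\le40\,w_{n+1}\quad\text{for all }m\le n<k .
\end{equation}
Let $t$ be the tent of centre $x_0$ and radius $w=10w_m\ge\ell_m$. If $m=m_0$, then $w\le40K\ell_m$. If $m>m_0$, then minimality of $m$ gives $4w<\dist(x_0,\Sigma_{m-1})$. In both cases $w\lesssim\ell_{m_0}$, and Proposition \ref{propenergy} applies with $L=40K$. So $u=t_N$ satisfies (2) for $N>k$.

For real $x$, put $z_N=x$ and $z_n=G_n(z_{n+1})$, so that $u(x)=U_m(z_m)$. By \eqref{Gup},
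\begin{equation}\label{eqtail}
|z_n-x|\le b_n+(A+2)\sigma_n .
\end{equation}
Since $\rho\in\cB$, the right-hand side tends to zero as $n\to\infty$. Hence, if $m_0$ is large and $|x-x_0|\ge\eta$, we have $|\Re z_m-x_0|\ge\eta/2$ and $u(x)\lesssim\ell_{m_0}/\eta$. This gives the second half of (1).

Now suppose that $|x-x_0|\le\ell_k$. We claim that $|z_n-x_0|\le w_n$ for $m\le n\le k$. For $n=k$ this follows from \eqref{eqtail} and $b_k\le W_k$. Suppose it holds for $n+1$.

If $r_n\ge\log(1/\theta_n)$, then \eqref{Gup} and \eqref{steplin} give
\[
|z_n-x_0|\le w_{n+1}+\ell_n\big(A+2+\log(1/\theta_n)\big)=W_n+K\sigma_{n+1}+(A+3)\ell_n\le w_n .
\]
If $r_n<\log(1/\theta_n)$, then \eqref{eqnear} and \eqref{stepexp} give
\[
\delta_n(z_{n+1})\le1+41\,\frac{w_{n+1}}{\ell_{n+1}}\le1+41(e^{r_n}+4K)\le210K\,e^{r_n}.
\]
By \eqref{Gup} and \eqref{stepexp} we then have
\[
|z_n-x_0|\le\ell_n+K\sigma_{n+1}+\ell_n\big(A+1+r_n+\log(210K)\big)\le w_n .
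\]
This proves the claim. Thus $|z_m-x_0|\le w/10$, and $u(x)\ge3/4$ by \eqref{eqpoisson}. We may take $\eta'=\ell_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Lemma \ref{lemlimit} and the Arzel\`a--Ascoli theorem, it suffices to prove equicontinuity. In the open disks this follows from the normalization. Indeed, by Koebe's one-quarter theorem, $\Psi_N(\overline\D)$ and $\Phi_N(\{1\le|z|\le2\})$ lie in $\{|z|\le8\}$. Note also that the continuum $Y_N=\Phi_N(\{|z|=2\})$ has diameter at least $1$.

Fix $x_0\in\T$. For $0<r<1$ let
\[
X_N(r)=\Phi_N\big(\{z\in\overline{\D^*}:|z-\varphi(x_0)|\le r\}\big)\cup\Psi_N\big(\{z\in\overline\D:|z-\psi(x_0)|\le r\}\big).
\]
For large $N$ this set is a continuum. Apply Lemma \ref{lembump} with $\eta$ small in terms of $r$. Since $\varphi_N\to\varphi$ and $\psi_N\to\psi$ uniformly, the Poisson formula provides $r'\in(0,r)$ such that, for all large $N$, we have $\widehat u\ge2/3$ on $X_N(r')$ and $\widehat u\le1/3$ off $X_N(r)$. Truncating $3\widehat u-1$ at $0$ and $1$, we obtain a function that equals $1$ on $X_N(r')$ and vanishes off $X_N(r)$. By \eqref{eqhat}, its energy is at most $9C_*$.

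Start with $r=1/2$ and repeat this construction $p$ times, each time with the previous $r'$ in the role of $r$. Let $r_*$ be the last radius obtained. Almost everywhere, at most one of the resulting $p$ functions has non-zero gradient. Their average therefore has energy at most $9C_*/p$. It equals $1$ on $X_N(r_*)$ and vanishes on $Y_N$.

By Lemma \ref{lemloewner}, $\limsup_N\diam X_N(r_*)$ is as small as we please if $p$ is large. This proves equicontinuity at the boundary points $\varphi(x_0)$ and $\psi(x_0)$, and $x_0$ was arbitrary.
\end{proof}

\section{Proof of Theorem \ref{ThmB}}\label{secB}

One implication is contained in Theorem \ref{ThmA}. For the other, assume that $\rho\notin\cH$. Take $g=R_\rho$ and $\psi=\mathrm{id}$, so that $\Sigma_n=S_n$. Composing the linearizer with a rotation only precomposes $\Psi_N$ with a rotation, so we may assume that $\varphi(0)=c$. Then $0\in S_n$ for all $n$.

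Fix $m_0$ such that $W_k<b_k$ for every $k\ge m_0$. If $\rho\notin\cB$, any $m_0$ will do. We transport the tent of centre $0$ and radius $L\ell_m$, for suitable $L$ and $m\ge m_0$. The idea is that $\widehat t_N$ stays large as we approach the critical point from the outside, and stays small as we approach it from the inside.

Let $\Delta_n$ be the atom of $\cP_n$ whose left endpoint is $0$. By \eqref{G2}, $\|\Delta_{n+1}\|\asymp\|\Delta_n\|$.

\begin{lemma}\label{lemout}
There are constants $L\ge1$ and $c_1>0$ such that, for all large $m$ and all $N>m$, the harmonic extension of $t_N\circ\varphi_N^{-1}$ to $\D^*$ is at least $c_1$ at the points $(1+r)c$ with $\|\Delta_N\|\le r\le\|\Delta_m\|$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemout}]
For $K_1\ge2$, let
\[
E=\big\{x\in\Delta_m:\ \delta_k(x)\le K_12^{k-m}\ \text{ for all }m\le k<N\big\}.
\]
Fix $n\in[m,N]$. If $x\in\Delta_n$ and $k<n$, then $\delta_k(x)\le2$. If $n\le k<N$, then summing \eqref{G2} shows that the $\varphi_N$-image of $\{x\in\Delta_n:\delta_k(x)>T\}$ has measure $\lesssim\|\Delta_n\|/T$. So for a large constant $K_1$, the set $\varphi_N(E)$ fills at least half of $\varphi(\Delta_n)$, for every $n\in[m,N]$.

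Fix $K_2$ with $K_2\ge A+1+\log(K_1+28K_2)$, and put
\[
v_k=K_2\sum_{j\ge k}(j-m+1)\ell_j\le14K_2(k-m+1)\ell_k .
\]
For $x\in E$, let $z_N=x$ and $z_k=G_k(z_{k+1})$. We claim that $|z_k-x|\le v_k$ for $m\le k\le N$. Indeed, if this holds for $k+1$, then
\[
\delta_k(z_{k+1})\le K_12^{k-m}+14K_2(k-m+2)\le(K_1+28K_2)2^{k-m},
\]
and \eqref{Gup} gives $|z_k-z_{k+1}|\le K_2(k-m+1)\ell_k=v_k-v_{k+1}$.

Thus $|z_m|\le(1+14K_2)\ell_m$. Taking $L=10(1+14K_2)$, we get $t_N\ge3/4$ on $E$ by \eqref{eqpoisson}. Given $r$, choose $n\in[m,N]$ with $\|\Delta_n\|\asymp r$. The Poisson kernel of $(1+r)c$ is $\gtrsim1/r$ on $\varphi(\Delta_n)$, and $t_N\ge0$. The lemma follows.
\end{proof}

\begin{lemma}\label{lemin}
If $m$ is large enough, then for every $y>0$ and all large $N$ we have $U_N\le c_1/2$ on $\{\Im z\ge y\}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemin}]
Let $\Im z_N\ge y$ and $z_n=G_n(z_{n+1})$. Choose $k\ge m$ with $\ell_k\le y$. For $k\le n<N$ we have $\delta_n(z_{n+1})=1+1/\theta_n$, so \eqref{Gdown} gives
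\[
\Im z_k\ge\varepsilon\sum_{n=k}^{N-1}\ell_n\log(1/\theta_n).
\]
Since $W_k<b_k$, this is at least $\varepsilon W_k$ for large $N$.

Suppose now that $\Im z_{n+1}\ge\varepsilon W_{n+1}$ for some $n\in[m,k)$. By \eqref{stepexp} and \eqref{steplin}, we have $\delta_n(z_{n+1})\ge\varepsilon\min\{e^{r_n},1/\theta_n\}$. As $\varepsilon\log(1/\varepsilon)\le1$, we deduce from \eqref{Gdown} that
\[
\Im z_n\ge\varepsilon W_{n+1}+\varepsilon\ell_n\min\{r_n,\log(1/\theta_n)\}\ge\varepsilon W_n .
\]
By induction, $\Im z_m\ge\varepsilon\ell_mr_m\ge\varepsilon\ell_m(m-m_0)$. Then \eqref{eqpoisson} gives
\[
U_N(z_N)=U_m(z_m)\lesssim L\ell_m+\frac{L}{\varepsilon(m-m_0)},
\]
and this bound tends to zero as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Fix $L$ and $m$ as in Lemmas \ref{lemout} and \ref{lemin}. Suppose that the approximate weldings are equicontinuous, and pass to a subsequence converging to $(\Phi,\Psi)$. Regarding $c$ and $1$ as points of $\partial\D$, we have $\Phi(c)=\Psi(1)$. For small $r>0$, consider the continua
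\[
X=\Phi_N\big(\{(1+s)c:r\le s\le\|\Delta_m\|\}\big),\qquad Y=\Psi_N\big([0,1-r]\big).
\]
For large $N$, the two lemmas give $\widehat t_N\ge c_1$ on $X$ and $\widehat t_N\le c_1/2$ on $Y$. By Proposition \ref{propenergy} and \eqref{eqhat}, the energy of $\widehat t_N$ is at most $C_L$.

Let $N\to\infty$ and then $r\to0$. Since $\Phi$ and $\Psi$ are univalent (Lemma \ref{lemlimit}), the diameters of $X$ and $Y$ stay bounded away from zero, whereas $\dist(X,Y)\to0$. This contradicts Lemma \ref{lemloewner}.
\end{proof}

\section{Proof of Theorem \ref{ThmC}}\label{secC}

Recall that a Borel subset of $\T$ has zero capacity if and only if it carries no probability measure $\nu$ of finite energy
\[
I(\nu)=\iint\log\frac1{|x-y|}\,d\nu(x)\,d\nu(y).
\]
For $j\ge1$, put $B_{n,j}=\{x\in\T:\dist(x,S_n)>2^j\ell_{n+1}\}$.

\begin{lemma}\label{lemcap}
Let $J_n\ge0$ be integers with $2^{J_n}\le1/\theta_n$, and let $c_n\ge0$ satisfy $\sum c_n^2\ell_nJ_n<\infty$. Put
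\[
\beta=\sum_nc_n\ell_n\sum_{j=1}^{J_n}\mathbf 1_{B_{n,j}},\qquad\beta^*=\sum_nc_n\ell_n\sum_{j=1}^{J_n}\mathbf 1_{\T\setminus B_{n,j}} .
\]
Then the sets $\varphi(\{\beta=\infty\})$ and $\{\beta^*=\infty\}$ have zero capacity.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemcap}]
Let $\nu$ be a probability measure with $I(\varphi_*\nu)<\infty$. Each $B_{n,j}$ has $\lesssim1/\ell_n$ components. Letting $K$ run over all components, for all $n$ and $j\le J_n$, the Cauchy--Schwarz inequality gives
\[
\Big(\int\beta\,d\nu\Big)^2\lesssim\Big(\sum_nc_n^2\ell_nJ_n\Big)\sum_K\nu(K)^2 .
\]
We claim that a point $x$ which is not a vertex lies in $\lesssim\log(1/\tau)$ components with $\|K\|\ge\tau$, for every $\tau\le1/2$. Two points $x,y$ of $K$ satisfy $|\varphi(x)-\varphi(y)|\le\|K\|$, and $\nu$ has no atoms. So the claim implies $\sum_K\nu(K)^2\lesssim I(\varphi_*\nu)$. Hence $\beta<\infty$ almost everywhere for $\nu$, which is the first assertion.

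To prove the claim, let $s_n=\|\Delta\|$, where $\Delta$ is the atom of $\cP_n$ containing $x$. If $x$ lies in a component $K$ of $B_{n,j}$, then \eqref{G2} gives $\|K\|\lesssim2^{-j}s_n$ and $s_{n+1}\lesssim4^{-j}s_n$. Therefore $\|K\|\ge\tau$ forces
\[
2^j\lesssim\frac{s_n}{\max\{s_{n+1},\tau\}} .
\]
By \eqref{G3}, only $\lesssim\log(1/\tau)$ levels can contribute. The positive parts of the logarithms of the quotients above telescope, and their sum is at most $\log(1/\tau)$. The claim follows.

For $\beta^*$, cover $\T\setminus B_{n,j}$ by the $\lesssim1/\ell_n$ closed arcs of radius $2^j\ell_{n+1}\le\ell_n$ centred at the spots. For fixed $n$ and $j$ these arcs have bounded overlap. Since $\ell_{n+2}\le\ell_n/2$, each dyadic range of radii occurs for a bounded number of pairs $(n,j)$. So every point lies in $\lesssim\log(1/\tau)$ such arcs of length at least $\tau$, and the same argument applies to any $\nu$ with $I(\nu)<\infty$.
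\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
(1) Let $\mu$ be Lebesgue measure. Iterating \eqref{G2}, we see that every atom of $\cP_{n+1}$ satisfies $\|\Delta\|\ge C^{-n-1}\ell_{n+1}^2$, for some constant $C$. The pairs $(x,y)$ lying in equal or adjacent atoms of $\cP_n$ have measure $\lesssim\ell_n$. Sorting pairs by the last level at which this happens, we get
\[
I(\varphi_*\mu)\lesssim1+\sum_n\ell_n\Big(n+\log\frac1{\ell_{n+1}}\Big)\lesssim1+\sum_k\sigma_k\log\frac1{\theta_k}\lesssim1+b_0 .
\]
The same bound holds for $\psi_*\mu=h_*\varphi_*\mu$. If $\rho\in\cB$, neither measure charges sets of zero capacity, so $h$ is not log-singular.

(2) Let $J_n=\lfloor\log_2(1/\theta_n)\rfloor$. Since $\rho\notin\cB$, we have $\sum\ell_nJ_n=\infty$. Put
\[
c_n=\Big(1+\sum_{k\le n}\ell_kJ_k\Big)^{-1}.
\]
By the Abel--Dini theorem, $\sum c_n\ell_nJ_n=\infty$ and $\sum c_n^2\ell_nJ_n<\infty$. Thus $\beta+\beta^*=\infty$ everywhere. By Lemma \ref{lemcap}, the set $E=\varphi(\{\beta=\infty\})$ has zero capacity, and so does $\varphi^{-1}(\T\setminus E)\subset\{\beta^*=\infty\}$.

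(3) Let $S_n'$ be the spots of $\psi$. Those of $\psi\circ R_\alpha$ are $S_n'-\alpha$, and their distance to $S_n$ is $D_n(\alpha)\ell_{n+1}$, where
\[
D_n(\alpha)=\dist(\alpha,S_n'-S_n)/\ell_{n+1}.
\]
Suppose that
\begin{equation}\label{eqdiv}
\sum_n\ell_n\log^+\min\{D_n(\alpha),1/\theta_n\}=\infty .
\end{equation}
Let $J_n$ be the integer part of $\log_2^+\min\{D_n(\alpha)/4,1/\theta_n\}$. Then $\sum\ell_nJ_n=\infty$, and we choose $c_n$ as in (2). For $1\le j\le J_n$, the set $B_{n,j}$ and the corresponding set for $\psi\circ R_\alpha$ cover $\T$. So at every point at least one of the two corresponding series $\beta$ diverges. Applying Lemma \ref{lemcap} to $\varphi$ and to $\psi\circ R_\alpha$, we see that $h_\alpha$ is log-singular.

It remains to verify \eqref{eqdiv} for typical $\alpha$. By Lemma \ref{lemspots}(1), the difference set $S_n'-S_n$ has $\lesssim q_{n+1}\le1/\ell_n$ points. Hence the set $Z_n=\{\alpha:D_n(\alpha)\le\theta_n^{-1/2}\}$ has measure $\lesssim\theta_n^{1/2}$. Since $\theta^{1/2}\log(1/\theta)$ is bounded, the series $\sum\ell_n\log(1/\theta_n)\mathbf 1_{Z_n}$ is integrable, and so it converges almost everywhere. As $\rho\notin\cB$, this implies \eqref{eqdiv} for almost every $\alpha$. The terms of \eqref{eqdiv} are continuous and non-negative, so its set of validity is a $G_\delta$. Being dense, it is residual.
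\end{proof}

\begin{remark}
Parts (1) and (2) of this proof also show that the invariant probability measure $\varphi_*\mu$ of a multicritical circle map has finite logarithmic energy if and only if $\rho\in\cB$.
\end{remark}

\appendix

\section{Bounded energy: proof of Proposition \ref{propenergy}}\label{app}

In this appendix the implied constants may depend on $L$. Write $Q_n=Q_n(U_n)$. By Lemma \ref{lemdrop}, we have $D(t_N)\le D(t)\lesssim1$ and
\begin{equation}\label{eqQ}
\sum_{n=m}^{N-1}Q_n\lesssim D(t)\lesssim1 .
\end{equation}
The first bound takes care of $\psi$ when $g$ is the rotation. The multicritical case is the same for $\varphi$ and $\psi$, so we treat $\varphi$. Put $u=t_N$, and set $t_n=0$ for $n<m$.

\subsubsection*{Estimates at one level}
Let $m\le n<N$ and $s\in\Sigma_n$, and let $M(s,j)$ be defined as in \S\ref{secloss}, for $U=U_n$. Consider real points $x,x'$ within $4\ell_n$ of $s$, of depths $j\le j'$. By \eqref{Gder} and \eqref{eqbox},
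\begin{equation}\label{A1}
|t_{n+1}'(x)|\lesssim\frac{M(s,j)}{\ell_{n+1}e^j} .
\end{equation}
Join $G_n(x)$ to $s+iy_j$, and then move vertically. Integrating $|\nabla U_n|$ along such paths gives
\begin{align}
|t_{n+1}(x)-t_{n+1}(x')|^2&\lesssim(j'-j+1)\sum_{i=j}^{j'}M(s,i)^2,\label{A2}\\
|t_{n+1}(x)-U_n(s+iy_0)|^2&\lesssim(j+1)\sum_{i=0}^{j}M(s,i)^2 .\label{A3}
\end{align}
We shall often use the following count, valid at every level $n$.

\smallskip
\noindent$(*)$ \emph{The real points of depth $j$ within $4\ell_n$ of $s$ have measure $\lesssim e^j\ell_{n+1}$, and they include $\lesssim e^j$ vertices of $\cP_{n+1}$.}
\smallskip

Put $T_n=\ell_n\int_\T|t_n'|^2$. Then $T_m\le2$, and \eqref{A1} and $(*)$ give $T_{n+1}\lesssim Q_n$. Hence
\begin{equation}\label{eqT}
\sum_{n=m}^NT_n\lesssim1 .
\end{equation}

\subsubsection*{Splitting the Douglas integral}
Let $\omega$ be the measure on $\T$ given by $\omega(J)=|\varphi_N(J)|$, and put
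\[
d\Lambda=\frac{d\omega(x)\,d\omega(y)}{|\varphi_N(x)-\varphi_N(y)|^2}.
\]
We must bound $\iint|u(x)-u(y)|^2\,d\Lambda$. The \emph{level} of a pair $(x,y)$ is the largest $n\le N$ such that $x$ and $y$ lie in equal or adjacent atoms of $\cP_n$, or $-1$ if there is no such $n$. We denote by $x_\Delta$ the left endpoint of an atom $\Delta$, and by $\langle\cdot\rangle_\Delta$ the $\omega$-average over $\Delta$.

On an interval $J$, the Douglas integral of a function $v$ is at most $|J|\int_J|v'|^2$. Since $\varphi_N$ is affine on the atoms of $\cP_N$, this and \eqref{G1} show that the pairs of level $N$ contribute $\lesssim T_N$.

Let $u_n$ be the step function equal to $t_n(x_\Delta)$ on each $\Delta\in\cP_n$, and put $u_{N+1}=u$. A pair of level $n<N$ lies in distinct non-adjacent atoms $\Delta',\Delta''$ of $\cP_{n+1}$. For such a pair we use
\[
|u(x)-u(y)|\le|u-u_{n+1}|(x)+|u-u_{n+1}|(y)+|u_{n+1}(x)-u_{n+1}(y)| .
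\]
By \eqref{G1}, the point $\varphi_N(y)$ is at distance $\gtrsim\|\Delta'\|$ from $\varphi_N(x)$. Integrating in $y$ in the first term, and in $x$ in the second, we see that the pairs of level less than $N$ contribute $\lesssim\mathrm I+\mathrm{II}$, where
\[
\mathrm I=\sum_{n=0}^N\sum_{\Delta\in\cP_n}\big\langle|u-u_n|^2\big\rangle_\Delta,\qquad
\mathrm{II}=\sum_{n=m-1}^{N-1}\ \sum_{\Delta',\Delta''}\Lambda(\Delta'\times\Delta'')\,\big|t_{n+1}(x_{\Delta'})-t_{n+1}(x_{\Delta''})\big|^2 .
\]
The last sum runs over distinct non-adjacent atoms of $\cP_{n+1}$ contained in equal or adjacent atoms of $\cP_n$.

\subsubsection*{The first sum}
Write $u-u_n=\sum_{k=n}^N(u_{k+1}-u_k)$. Apply the Cauchy--Schwarz inequality with weights $\lambda^{(k-n)/2}$, and use \eqref{G3} to pass from averages over atoms of $\cP_n$ to averages over atoms of $\cP_k$. Summing a geometric series in $n$, we obtain
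\[
\mathrm I\lesssim\sum_{k=m-1}^N\mathrm I_k,\qquad\text{where}\quad\mathrm I_k=\sum_{\Delta\in\cP_k}\big\langle|u_{k+1}-u_k|^2\big\rangle_\Delta .
\]
The support of the tent meets a bounded number of atoms of $\cP_{m-1}$, so $\mathrm I_{m-1}\lesssim1$. Also $\mathrm I_N\le T_N$, by the Cauchy--Schwarz inequality on each atom.

Now let $m\le k<N$ and $\Delta\in\cP_k$. Since $S_k\subset\Sigma_k$, every $\Delta'\in\cP_{k+1}$ satisfies
\begin{equation}\label{eqdd}
\delta_k(x_{\Delta'})\lesssim d(\Delta').
\end{equation}
By \eqref{G2} and $(*)$, the atoms $\Delta'\subset\Delta$ whose left endpoint has depth $j$ thus fill a proportion $\lesssim e^{-j}$ of $\Delta$ with respect to $\omega$. Hence \eqref{A3}, with $s=x_\Delta$, gives
\[
\sum_{\Delta\in\cP_k}\big\langle|u_{k+1}-U_k(x_\Delta+iy_0)|^2\big\rangle_\Delta\lesssim Q_k .
\]
Next, put $v(x)=U_k(x+iy_0)-t_k(x)$, where $y_0=A\ell_k$. Expanding in Fourier series, we find $\int v^2\le y_0^2\int|t_k'|^2$ and $\int|v'|^2\le\int|t_k'|^2$. Every arc of length $\ell_k$ contains a bounded number of the points $x_\Delta$, so
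\[
\sum_{\Delta\in\cP_k}v(x_\Delta)^2\lesssim\frac1{\ell_k}\int v^2+\ell_k\int|v'|^2\lesssim T_k .
\]
Therefore $\mathrm I_k\lesssim Q_k+T_k$, and $\mathrm I\lesssim1$ by \eqref{eqQ} and \eqref{eqT}.

\subsubsection*{The second sum}
Fix $n$ and a pair $\Delta',\Delta''$ as in $\mathrm{II}$. Let $k-1\ge1$ be the number of atoms of $\cP_{n+1}$ between them, and put $\delta'=\delta_n(x_{\Delta'})$ and $\delta''=\delta_n(x_{\Delta''})$. We claim that
\begin{equation}\label{eqkernel}
\Lambda(\Delta'\times\Delta'')\lesssim\frac1{\min\{k,\max\{\delta',\delta''\}\}^2} .
\end{equation}
Indeed, write $d'=d(\Delta')$ and $d''=d(\Delta'')$, and suppose that $d'\le d''$. Let $\Delta\in\cP_n$ contain $\Delta'$. The $i$-th atom after $\Delta'$ in the direction of $\Delta''$ has $d\le d'+i$. By \eqref{G1} and \eqref{G2}, the gap between $\varphi(\Delta')$ and $\varphi(\Delta'')$ thus has length
\[
\gtrsim\|\Delta\|\sum_{i=1}^{k-1}(d'+i)^{-2}\gtrsim\|\Delta\|\,\frac{\min\{k,d'\}}{d'^2}.
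\]
Hence $\Lambda(\Delta'\times\Delta'')\lesssim(d'/d'')^2\min\{k,d'\}^{-2}$. This is at most $k^{-2}$ if $k<d'$, and it equals $(d'')^{-2}$ otherwise. By \eqref{eqdd}, the claim follows.

Suppose first that $n\ge m$. Let $s=x_\Delta$, and let $j'$ and $j''$ be the depths of $x_{\Delta'}$ and $x_{\Delta''}$. There are two cases.

\begin{enumerate}
\item[(i)] \emph{$k\le\max\{\delta',\delta''\}/8$.} The arc between $x_{\Delta'}$ and $x_{\Delta''}$ has length at most $2k\ell_{n+1}$, so the depth along it differs from $j'$ by at most $1$. By \eqref{A1},
\[
|t_{n+1}(x_{\Delta'})-t_{n+1}(x_{\Delta''})|^2\lesssim k^2e^{-2j'}\sum_{|i-j'|\le1}M(s,i)^2 .
\]
The weight \eqref{eqkernel} is $\lesssim k^{-2}$. By $(*)$, there are $\lesssim e^{2j'}$ such pairs for given $s$ and $j'$. So these pairs contribute $\lesssim Q_n$.

\item[(ii)] \emph{$k>\max\{\delta',\delta''\}/8$.} Say $j'\le j''$, the other case being symmetric. The weight \eqref{eqkernel} is $\lesssim e^{-2j''}$, and there are $\lesssim e^{j'+j''}$ such pairs for given $s$, $j'$ and $j''$. By \eqref{A2}, these pairs contribute
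\[
\lesssim\sum_s\sum_{j'\le j''}e^{j'-j''}(j''-j'+1)\sum_{i=j'}^{j''}M(s,i)^2\lesssim Q_n .
\]
\end{enumerate}

Finally, let $n=m-1$, so that $t_{n+1}$ is the tent $t$. We may assume that $x_{\Delta'}$ lies in its support, which leaves $\lesssim w/\ell_m$ choices for $\Delta'$. Bound \eqref{eqkernel} by $k^{-2}+\max\{\delta',\delta''\}^{-2}$. The first term contributes
\[
\lesssim\frac w{\ell_m}\sum_{k\ge1}\frac1{k^2}\min\Big\{1,\frac{k\ell_m}w\Big\}^2\lesssim1 .
\]
By $(*)$, the second term contributes $\lesssim\sum_{\Delta'}1/\delta'$. In case (a) this sum has a bounded number of terms, and in case (b) we have $\delta'\gtrsim w/\ell_m$. Either way, it is $\lesssim1$.

Together with \eqref{eqQ}, this shows that $\mathrm{II}\lesssim1$, and Proposition \ref{propenergy} is proved.\qed

\end{document}
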